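\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Superharmonicity via the heat flow]{Superharmonicity of the fractional ground state via the heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De Nitti, Fern\'andez-Real, Grube, and Prasad that a non-negative Dirichlet eigenfunction $u$ of $(-\Delta)^s$, with eigenvalue $\lambda$, satisfies $-\Delta u>\lambda^{1/s}u>0$. It covers every open set and every $s\in(0,1)$. We follow the heat flow of $u$ at a single point, which reduces the theorem to a statement about functions of one variable. That statement is proved by taking a maximum and integrating by parts. Neither Bernstein functions nor Bessel potentials are needed.
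\end{abstract}

\maketitle

\section{Introduction and main result}

Let $\Omega\subset\R^n$ be open and let $s\in(0,1)$. This note concerns the shape of non-negative solutions of
\begin{equation}\label{eq:problem}
\left\{
\begin{array}{rcll}
(-\Delta)^s u&=&\lambda u&\text{in }\Omega,\\
u&=&0&\text{in }\R^n\setminus\Omega,
\end{array}
\right.
\end{equation}
where $(-\Delta)^s$ is the Fourier multiplier with symbol $|\xi|^{2s}$.

Ba\~nuelos, Kulczycki, and M\'endez-Hern\'andez conjectured that the ground state of an interval is concave for all $s$ \cite[Conjecture~1.1]{BKM}. The case $s=1/2$ was already known from \cite{BK}. For $1/s$ an integer, superharmonicity of the ground state was obtained in bounded $C^{1,1}$ sets by Kassmann and Silvestre \cite{KS}, and in bounded Lipschitz domains by Ba\~nuelos and DeBlassie \cite{BD}. For $s>1/2$, Abatangelo and Jarohs \cite{AJ} treated balls of dimension at most $11$ with computer assistance. De Nitti, Fern\'andez-Real, Grube, and Prasad then removed all of these restrictions \cite[Theorem~1.1]{DFGP}. See also \cite[Proposition~6.5]{Zhang} for a related representation of the eigenfunctions of an interval.

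Our purpose is to give an elementary proof of the theorem of \cite{DFGP}, which reads as follows. Weak eigenpairs are recalled in Definition~\ref{def:weak}.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^n$ be any open set and let $s\in(0,1)$. Suppose that $(\lambda,u)$ is a weak eigenpair of \eqref{eq:problem} and that $u\ge0$. Then $\lambda>0$, the function $u$ is smooth and positive in $\Omega$, and at every point of $\Omega$
\begin{equation}\label{eq:main}
-\Delta u>\lambda^{1/s}u>0,\qquad -\Delta\log u>\lambda^{1/s}+|\nabla\log u|^2.
\end{equation}
\end{theorem}

For $n=1$, \eqref{eq:main} gives $u''<0$ and hence the conjecture of \cite{BKM}.

The proof in \cite{DFGP} starts from the defect $\mu=\lambda u-(-\Delta)^su$, which is non-negative and vanishes in $\Omega$. It shows that $(r-\lambda^{1/s})/(r^s-\lambda)$ is a complete Bernstein function, using the representation and conjugation theorems for that class \cite[Chapters~6--7]{SSV}. This writes $-\Delta u-\lambda^{1/s}u$ as an integral of Bessel potentials of $\mu$, which are then estimated for small and for large values of the parameter.

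We keep the starting point and replace the rest by a calculus argument on the half-line, Proposition~\ref{prop:halfline}. We need no representation formula for $-\Delta u-\lambda^{1/s}u$, and the positivity of $u$ comes out as a consequence. Only basic facts about the Fourier transform and $H^s(\R^n)$ are used without proof. The method of \cite{DFGP} also gives results beyond Theorem~\ref{thm:main}, such as the higher-order inequalities in \cite[Theorems~1.3 and~1.5]{DFGP}, which we do not address.

\subsection*{Idea of the proof}
Fix $x\in\Omega$ and let $f(t)=(e^{t\Delta}u)(x)$, so that $f(0)=u(x)$ and $f'(0)=\Delta u(x)$. Along the heat flow, $(-\Delta)^s$ acts as the one-sided Marchaud derivative in time,
\begin{equation}\label{eq:marchaud}
D^sf(t)\coloneqq\kappa_s\int_0^\infty\frac{f(t)-f(t+r)}{r^{1+s}}\dd r,
\qquad \kappa_s\coloneqq\frac{s}{\Gamma(1-s)}.
\end{equation}
The two properties of $\mu$ therefore become
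\[
D^sf\le\lambda f\quad\text{on }[0,\infty),\qquad\text{with equality at }t=0.
\]
Let $a=\lambda^{1/s}$. Since $D^se^{-at}=\lambda e^{-at}$, the same relations hold for $w(t)=f(t)-f(0)e^{-at}$. The inequality to be proved is $w'(0)<0$.

\subsection*{Why the usual maximum principle is insufficient}
At a positive maximum of $w$ one has $D^sw\ge0$; see \cite{BMST} for maximum principles of this type. As $\lambda>0$, this does not contradict $D^sw\le\lambda w$. In fact $w$ changes sign, because the equality at $t=0$ says that $\int_0^\infty w(r)r^{-1-s}\dd r=0$.

The new step is to maximize the partial integral
\[
W(t)=\int_0^t\frac{w(r)}{r^{1+s}}\dd r
\]
instead. It vanishes at $0$ and at $\infty$. Its critical points are zeros of $w$, and there the term $\lambda w$ disappears. One integration by parts then excludes a positive maximum, so $W\le0$ and $w'(0)\le0$. A similar computation at $t=0$ plays the role of Hopf's lemma and makes the inequality strict.

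The sign in the first integration by parts comes from the log-convexity of $r^{-1-s}$. Log-convexity has a similar role in Kaluza's theorem on reciprocal power series \cite{Kaluza} and in its analogues for subordinators \cite{SV}. The passage from $(-\Delta)^s$ to $D^s$ is a form of Bochner's subordination; see \cite[Chapter~13]{SSV} and \cite{ST}.

\section{The equation in the whole space}

\subsection{Notation and weak solutions}
Solutions and test functions are real-valued. We write $\mathcal S$ for the Schwartz class and $\widehat v(\xi)=\mathcal Fv(\xi)=\int v(x)e^{-ix\cdot\xi}\dd x$. For $u,v\in H^s(\R^n)$, set
\begin{equation}\label{eq:form}
\begin{aligned}
\langle u,v\rangle_s
&\coloneqq\frac1{(2\pi)^n}\int_{\R^n}|\xi|^{2s}\,\widehat u\,\overline{\widehat v}\dd\xi\\
&=\frac{c_{n,s}}2\iint_{\R^n\times\R^n}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{n+2s}}\dd x\dd y,
\end{aligned}
\end{equation}
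where $c_{n,s}>0$; see \cite[Proposition~3.4]{DPV} for the equality. The space $H_0^s(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$.

\begin{definition}\label{def:weak}
A \emph{weak eigenpair} of \eqref{eq:problem} consists of $\lambda\in\R$ and a nonzero $u\in H_0^s(\Omega)$ such that
\begin{equation}\label{eq:weak}
\langle u,\varphi\rangle_s=\lambda\int_{\R^n}u\varphi\dd x\qquad\text{for all }\varphi\in H_0^s(\Omega).
\end{equation}
\end{definition}

In the rest of this section, $(\lambda,u)$ is a weak eigenpair with $u\ge0$. The choice $\varphi=u$ shows that $\lambda>0$. The defect $\mu=\lambda u-(-\Delta)^su\in H^{-s}(\R^n)$ acts by
\[
\langle\mu,\varphi\rangle=\lambda\int_{\R^n}u\varphi\dd x-\langle u,\varphi\rangle_s,
\]
and it vanishes in $\Omega$ by \eqref{eq:weak}.

\subsection{Two standard facts}
The first fact is an inequality of Kato type \cite{Kato}. It is part of \cite[Proposition~2.2]{DFGP}, and we prove it by the usual truncation argument.

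\begin{lemma}\label{lem:sign}
If $0\le\varphi\in\mathcal S$, then $\langle\mu,\varphi\rangle\ge0$.
\end{lemma}

\begin{proof}
For $k\in\mathbb N$, let $\theta_k=\tanh(ku)$. Choose $u_j\in C_c^\infty(\Omega)$ with $u_j\to u$ in $H^s$. The functions $\varphi\tanh(ku_j)\in C_c^\infty(\Omega)$ tend to $\varphi\theta_k$ in $L^2$. They are bounded in $H^s$, since their increments are at most $|\varphi(x)-\varphi(y)|+k\|\varphi\|_\infty|u_j(x)-u_j(y)|$. Hence they converge weakly in $H^s$, and $\varphi\theta_k\in H_0^s(\Omega)$.

By symmetry, the double integral in \eqref{eq:form} is twice the integral over the set $A=\{(x,y):u(x)>u(y)\}$. On $A$ we have $\varphi(y)\theta_k(y)\le\varphi(y)\theta_k(x)$, so \eqref{eq:weak} gives
\begin{align*}
\lambda\int_{\R^n} u\varphi\dd x
&\ge\lambda\int_{\R^n} u\varphi\theta_k\dd x=\langle u,\varphi\theta_k\rangle_s\\
&\ge c_{n,s}\iint_A\theta_k(x)\,\frac{(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{n+2s}}\dd x\dd y.
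\end{align*}
On $A$ we also have $u(x)>0$, and thus $\theta_k(x)\to1$ as $k\to\infty$. By dominated convergence, the last expression tends to $\langle u,\varphi\rangle_s$.
\end{proof}

The second fact is interior regularity. We recall the classical parametrix proof, cf.\ \cite[Section~7.1]{Hormander}.

\begin{lemma}\label{lem:smooth}
The function $u$ is smooth in $\Omega$.
\end{lemma}

\begin{proof}
Take $\chi\in C_c^\infty(\R^n)$ equal to $1$ near $\{|\xi|^{2s}\le\lambda\}$, and put $m=(1-\chi)/(\lambda-|\xi|^{2s})$ and $E=\mathcal F^{-1}m$. Then $\widehat u=\chi\widehat u+m\widehat\mu$, and $|\partial^\alpha m|\le C_\alpha(1+|\xi|)^{-2s-|\alpha|}$ for all $\alpha$. If $|\alpha|\ge|\beta|+n$, then $\partial^\alpha(\xi^\beta m)\in L^1$, so $x^\alpha\partial^\beta E$ is bounded and continuous. Given $\delta>0$, a cutoff therefore splits $E$ as $E_0+E_1$, with $E_0$ a distribution supported in $B_\delta$ and $E_1\in\mathcal S$. Thus
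\[
u=\mathcal F^{-1}(\chi\widehat u)+E_1*\mu+E_0*\mu.
\]
The first two terms are smooth in $\R^n$. The third vanishes on $\{x:\operatorname{dist}(x,\Omega^c)>\delta\}$, and $\delta$ is arbitrary.
\end{proof}

\section{A maximum principle on the half-line}

Let $C_b^2$ be the space of $f\in C^2([0,\infty))$ for which $f$, $f'$, and $f''$ are bounded. For such $f$, the increments of $f$ and $f'$ over a distance $r$ are at most $C\min\{r,1\}$. Dominated convergence in \eqref{eq:marchaud} then shows that $D^sf\in C^1([0,\infty))$ and $(D^sf)'=D^s(f')$. An integration by parts gives $\kappa_s\int_0^\infty(1-e^{-br})r^{-1-s}\dd r=b^s$, that is,
\begin{equation}\label{eq:exp}
D^se^{-bt}=b^se^{-bt}\qquad\text{for }b\ge0.
\end{equation}

\begin{proposition}\label{prop:halfline}
Let $a>0$ and $f\in C_b^2$. Suppose that $D^sf\le a^sf$ on $[0,\infty)$, with equality at $0$. Then either $f'(0)<-af(0)$, or $f(t)=f(0)e^{-at}$ for all $t\ge0$.
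\end{proposition}

\begin{proof}
Set $w(t)=f(t)-f(0)e^{-at}$ and $h=a^sw-D^sw$. We must show that $w'(0)<0$ or $w\equiv0$. By \eqref{eq:exp} and the hypothesis, $h\ge0$ and $h(0)=w(0)=0$. By \eqref{eq:marchaud},
\begin{equation}\label{eq:zero}
h(T)=\kappa_s\int_T^\infty\frac{w(r)}{(r-T)^{1+s}}\dd r\qquad\text{whenever }w(T)=0.
\end{equation}
Since $|w(r)|\le C\min\{r,1\}$, the function
\[
W(t)\coloneqq\int_0^t\frac{w(r)}{r^{1+s}}\dd r
\]
is continuous on $[0,\infty]$. We have $W(0)=0$, and \eqref{eq:zero} with $T=0$ gives $W(\infty)=0$.

\smallskip
\emph{Step 1: $W\le0$.} Otherwise $W$ attains a positive maximum at some $T\in(0,\infty)$. Then $w(T)=0$, and $W(r)-W(T)=O((r-T)^2)$ as $r\to T$. The function
\[
q(r)=\Bigl(\frac r{r-T}\Bigr)^{1+s}
\]
is decreasing on $(T,\infty)$ and tends to $1$ at infinity. Hence $q(r)(W(r)-W(T))$ tends to $0$ as $r\downarrow T$, because $s<1$, and to $-W(T)$ as $r\to\infty$. Integrating by parts in \eqref{eq:zero}, we obtain the contradiction
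\[
0\le\frac{h(T)}{\kappa_s}=\int_T^\infty qW'\dd r
=-W(T)+\int_T^\infty q'(r)\bigl(W(T)-W(r)\bigr)\dd r\le-W(T)<0.
\]

\smallskip
\emph{Step 2: the derivative at $0$.} If $w'(0)>0$, then $W(t)>0$ for small $t>0$, which Step~1 excludes. Suppose that $w'(0)=0$. Then $w(r)=O(r^2)$ and $W(r)=O(r^{2-s})$ as $r\downarrow0$. We have $h'=a^sw'-D^s(w')$, and $h'(0)\ge0$ because $h\ge0=h(0)$. Two integrations by parts give
\[
0\le\frac{h'(0)}{\kappa_s}=\int_0^\infty\frac{w'(r)}{r^{1+s}}\dd r
=(1+s)\int_0^\infty\frac{W'(r)}{r}\dd r
=(1+s)\int_0^\infty\frac{W(r)}{r^2}\dd r,
\]
since the boundary terms $w(r)r^{-1-s}$ and $W(r)/r$ vanish at $0$ and at $\infty$. As $W\le0$, this forces $W\equiv0$, and so $w\equiv0$.
\end{proof}

\section{Superharmonicity in open sets}

It remains to apply Proposition~\ref{prop:halfline} to the heat flow of $u$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have seen that $\lambda>0$, and $u$ is smooth in $\Omega$ by Lemma~\ref{lem:smooth}. Put $a=\lambda^{1/s}$. Fix a point of $\Omega$, which after a translation is the origin. For $t>0$, let $p_t(y)=(4\pi t)^{-n/2}e^{-|y|^2/(4t)}$ and
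\[
f(t)\coloneqq\int_{\R^n}u\,p_t\dd y=\frac1{(2\pi)^n}\int_{\R^n}e^{-t|\xi|^2}\,\widehat u(\xi)\dd\xi.
\]
Choose $\zeta\in C_c^\infty(\Omega)$ with $\zeta=1$ near $0$. Because of the Gaussian factor,
\begin{equation}\label{eq:tail}
(1-\zeta)\,\partial_t^kp_t\to0\quad\text{in }\mathcal S\quad\text{as }t\downarrow0,\qquad k=0,1,2.
\end{equation}
Since $\partial_tp_t=\Delta p_t$ and $\zeta u\in C_c^\infty(\R^n)$, it follows that
\[
f^{(k)}(t)=\int_{\R^n}\Delta^k(\zeta u)\,p_t\dd y+\int_{\R^n}u\,(1-\zeta)\,\partial_t^kp_t\dd y
\longrightarrow\Delta^ku(0)\qquad\text{as }t\downarrow0.
\]
Moreover, $|f^{(k)}(t)|\le\|u\|_2\|\partial_t^kp_t\|_2=Ct^{-k-n/4}$. Thus $f$ extends to an element of $C_b^2$, with $f(0)=u(0)$ and $f'(0)=\Delta u(0)$.

For $t>0$, we apply \eqref{eq:exp} with $b=|\xi|^2$ under the Fourier integral. Fubini's theorem permits this, since $|\xi|^{2s}e^{-t|\xi|^2}\widehat u\in L^1$. The result is $D^sf(t)=\langle u,p_t\rangle_s$. As $\mu$ vanishes in $\Omega$, we get
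\[
a^sf(t)-D^sf(t)=\langle\mu,p_t\rangle=\langle\mu,(1-\zeta)p_t\rangle.
\]
The middle term is non-negative by Lemma~\ref{lem:sign}, and the last one tends to $0$ as $t\downarrow0$ by \eqref{eq:tail}. The left-hand side is continuous up to $t=0$, so $f$ satisfies the hypotheses of Proposition~\ref{prop:halfline}.

Since $u\ge0$ and $u\ne0$, the function $(4\pi t)^{n/2}f(t)=\int u(y)e^{-|y|^2/(4t)}\dd y$ is positive and non-decreasing. Hence $f$ is not a multiple of $e^{-at}$, and the proposition yields $\Delta u(0)<-au(0)$. The point was arbitrary, so
\[
-\Delta u>\lambda^{1/s}u\ge0\qquad\text{in }\Omega.
\]
In particular, $u$ has no local minimum in $\Omega$, and therefore no zero there. Finally, the identity $-\Delta\log u=-\Delta u/u+|\nabla\log u|^2$ gives the second inequality in \eqref{eq:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} N.~Abatangelo and S.~Jarohs, \emph{On the shape of the first fractional eigenfunction}, Potential Anal. \textbf{60} (2024), 1461--1486.

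\bibitem{BD} R.~Ba\~nuelos and D.~DeBlassie, \emph{On the first eigenfunction of the symmetric stable process in a bounded Lipschitz domain}, Potential Anal. \textbf{42} (2015), 573--583.

\bibitem{BK} R.~Ba\~nuelos and T.~Kulczycki, \emph{The Cauchy process and the Steklov problem}, J. Funct. Anal. \textbf{211} (2004), 355--423.

\bibitem{BKM} R.~Ba\~nuelos, T.~Kulczycki, and P.~J. M\'endez-Hern\'andez, \emph{On the shape of the ground state eigenfunction for stable processes}, Potential Anal. \textbf{24} (2006), 205--221.

\bibitem{BMST} A.~Bernardis, F.~J. Mart\'in-Reyes, P.~R. Stinga, and J.~L. Torrea, \emph{Maximum principles, extension problem and inversion for nonlocal one-sided equations}, J. Differential Equations \textbf{260} (2016), 6333--6362.

\bibitem{DFGP} N.~De Nitti, X.~Fern\'andez-Real, F.~Grube, and H.~Prasad, \emph{Superharmonicity of the fractional ground state}, arXiv:2608.11686 (2026).

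\bibitem{DPV} E.~Di Nezza, G.~Palatucci, and E.~Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. \textbf{136} (2012), 521--573.

\bibitem{Hormander} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, 2nd ed., Springer, 1990.

\bibitem{Kaluza} T.~Kaluza, \emph{\"Uber die Koeffizienten reziproker Potenzreihen}, Math. Z. \textbf{28} (1928), 161--170.

\bibitem{KS} M.~Kassmann and L.~Silvestre, \emph{On the superharmonicity of the first eigenfunction of the fractional Laplacian for certain exponents}, note (2014), \url{https://math.uchicago.edu/~luis/preprints/cfe.pdf}.

\bibitem{Kato} T.~Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. \textbf{13} (1972), 135--148.

\bibitem{SSV} R.~L. Schilling, R.~Song, and Z.~Vondra\v{c}ek, \emph{Bernstein Functions: Theory and Applications}, 2nd ed., De Gruyter, 2012.

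\bibitem{SV} R.~Song and Z.~Vondra\v{c}ek, \emph{Some remarks on special subordinators}, Rocky Mountain J. Math. \textbf{40} (2010), 321--337.

\bibitem{ST} P.~R. Stinga and J.~L. Torrea, \emph{Extension problem and Harnack's inequality for some fractional operators}, Comm. Partial Differential Equations \textbf{35} (2010), 2092--2122.

\bibitem{Zhang} C.~Zhang, \emph{Eigenvalues and eigenfunctions of the fractional Laplacian on the interval}, arXiv:2608.23457 (2026).

\end{thebibliography}

\end{document}
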